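\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
{\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{algo}[theo]{Algorithm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OF}{\mathrm{O}\mathcal{F}^a}
\newcommand{\ODC}{\mathrm{ODC}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sv}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The orthogonal Dellac configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In types $A$ and $C$, the PBW degenerate flag varieties are paved by affine spaces, and their Euler characteristics count Dellac configurations. We define orthogonal Dellac configurations, and we prove that they parametrize the torus fixed points of the degenerate flag variety of $\so_{2n}$, taken in the product of the projectivized fundamental modules. For both $\so_{2n}$ and $\so_{2n+1}$, we deduce that the Euler characteristic is $(n!)^3(\kappa+o(1))^n$ for an explicit constant $\kappa$, and that for $n\geq 10$ the variety has odd cohomology, hence no affine paving.
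\end{abstract}

\maketitle

\section*{Notations}
We write $[k,l]=\{k,\dots,l\}$, $[k]=[1,k]$ and $\pm[k]=[k]\cup-[k]$. The \emph{position} of an integer is its absolute value. A \emph{sign set} of level $k$ is a subset of $\pm[k]$ with exactly one element in each position. It is \emph{even} or \emph{odd} according to its number of negative elements. If $\eta$ belongs to a sign set $N$, then $N^\eta$ is obtained by flipping $\eta$ into $-\eta$.

\section{Introduction}

A Dellac configuration of size $n$ can be encoded by subsets $I_1,\dots,I_{n-1}$ of $[n]$ such that $\#I_k=k$ and $I_k\setminus\{k+1\}\subset I_{k+1}$. Feigin~\cite{F2} showed that these sequences label the cells of the degenerate flag variety of $\mathfrak{sl}_n$. Their numbers are the normalized median Genocchi numbers $(h_n)_{n\geq1}=(1,2,7,38,295,\dots)$. For $\mathfrak{sp}_{2n}$, the variety was described by Feigin, Finkelberg and Littelmann~\cite{FFL}. Its torus fixed points are the symplectic Dellac configurations of Fang and Fourier~\cite{FF}, whose numbers $2,10,98,1594,\dots$ were determined by Bigeni~\cite{Bi}. In both types the varieties are Schubert varieties~\cite{CL}, and their Euler characteristics are at most $(n!)^2e^{O(n)}$.

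The degeneration is defined for every simple Lie algebra~\cite{F1}. Let $V^a_\lambda$ be the graded space of the irreducible module $V_\lambda=U(\mathfrak n^-)v_\lambda$ for the PBW filtration. The vector group $\mathfrak n^-$ acts on it, and $\F^a_\lambda\subset\mathbb P(V^a_\lambda)$ is the closure of the orbit of $[v_\lambda]$. For $\so_m$, with $m\in\{2n,2n+1\}$ and $n\geq2$, the \emph{orthogonal degenerate flag variety} is the orbit closure
\[
\OF_m=\overline{\exp(\mathfrak n^-)\cdot([v_{\omega_1}],\dots,[v_{\omega_n}])}\subset\prod_{k=1}^n\mathbb P(V^a_{\omega_k}).
\]
It is acted on by $\TT=T\times\C^*$, where $T$ is the maximal torus and $\C^*$ acts through the grading. For regular $\lambda$, such an orbit closure equals $\F^a_\lambda$ as soon as $V_\lambda^a$ embeds in the tensor product of fundamental modules. This embedding is a theorem in types $A$ and $C$ (see~\cite{F3}); we neither use nor prove it for $\so_m$.

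Feigin~\cite{F1} raised the problem of describing the degenerations in the other types. Bigeni and Feigin~\cite{BF} built an orthogonal variety by imitating the symplectic equations, and found that it has $2^n$ irreducible components, so that it is not the PBW degeneration. Gornitskii~\cite{Go} found monomial bases for $\so_8$. In arbitrary rank, Makhlin~\cite{Ma} and Enugandla, Fang, Fourier and Steinert~\cite{EFFS} treated modified filtrations, for which $\mathfrak n^-$ does not become abelian. Our aim is to find the orthogonal counterpart of the Dellac configurations for the abelian degeneration itself.

\begin{defi}\label{def:symbol}
A \emph{symbol} of level $k$ is a $k$-subset $I$ of $\pm[n]$ whose \emph{core} $C(I)=I\cap\pm[k]$ contains no pair $\{a,-a\}$. Its \emph{tail} is $J(I)=I\setminus C(I)$, and its \emph{completions} are the sign sets of level $k$ that contain $C(I)$. The symbol is \emph{odd} if it is an odd sign set, and \emph{regular} otherwise.
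\begin{itemize}
\item If $J(I)=\{u\}$, then $I$ has one odd completion $M$, and we say that $I$ \emph{carries} $(M,u)$.
\item If $J(I)=\{u,-u\}$, then $I$ has two odd completions. In this case the symbol includes a \emph{marking}, that is, one of the two ways of naming them $M_u$ and $M_{-u}$. It \emph{carries} $(M_u,u)$ and $(M_{-u},-u)$.
\end{itemize}
\end{defi}

\begin{defi}\label{def:ODC}
An \emph{orthogonal Dellac configuration} of size $n$ is a sequence $(I_1,\dots,I_n)$, where $I_k$ is a symbol of level $k$ and $I_n$ is regular, such that the following holds for all $k<l$, with $G=[k+1,l]$.
\begin{enumerate}[label=(O\arabic*)]
\item Let $I_k$ be regular. Then $I_k\setminus G\subset I_l$ if $I_l$ is regular, and $(I_k\cap\pm[l])\setminus G\subset I_l$ if $I_l$ is odd.
\item Let $I_k$ be odd. Then $C(I_l)$ has at most $l-k$ elements outside $I_k\cup-G$, and at most $l-k-1$ if $I_l$ is regular.
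\item If $I_k$ is regular, $I_l$ is odd and $G\subset I_l$, then $I_k\cap G\neq\emptyset$.
\item Let $I_k$ carry $(M,u)$. Then $I_l$ does not carry $(M\cup G,-u)$. Moreover, if $u\in G$ and $I_l$ is regular with $\#J(I_l)\leq1$, then $(M\cup G)^u$ is not a completion of $I_l$.
\end{enumerate}
These configurations form the set $\ODC_n$.
\end{defi}

For example, let $n=3$. The symbol $I_3$ is determined by $I_2$. The symbols $I_1=\{1\},\{-2\},\{2\},\{-1\},\{3\},\{-3\}$ are compatible with respectively $4,4,9,9,6,6$ of the $14$ symbols of level $2$. So $\#\ODC_3=38=h_4$, in agreement with $\so_6\simeq\mathfrak{sl}_4$.

\begin{theo}\label{th:main}
The $\TT$-fixed points of $\OF_{2n}$ are in bijection with $\ODC_n$. In particular $\chi(\OF_{2n})=\#\ODC_n$.
\end{theo}

The odd symbols have no analogue in types $A$ and $C$. They change both the order of growth and the topology.

\begin{theo}\label{th:growth}
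Let $x_0\approx4.24$ be the positive solution of
\[
4\,(e^{x/2}-1-x/2)\,(\cosh\sqrt x-1-x/2)=x^2.
\]
For $m=2n$ as well as for $m=2n+1$, we have
\[
\lim_{n\to\infty}\left(\frac{\chi(\OF_m)}{(n!)^3}\right)^{1/n}=\kappa:=\frac1{x_0}\left(\frac{3\sqrt3}{2\pi}\right)^3\approx0.133.
\]
\end{theo}

\begin{theo}\label{th:odd}
For all $m\geq20$, the variety $\OF_m$ and the degenerate Grassmannian $\F^a_{\omega_4}$ of $\so_m$ have nonzero rational cohomology in odd degree. Hence neither admits an affine paving.
\end{theo}

For odd $m$, we show that the fixed points are finite in number and satisfy (O1) and (O2), but we do not obtain their exact list.

Section~\ref{sec:frames} describes $\OF_m$ by linear algebra. Section~\ref{sec:nec} attaches a configuration to every fixed point. For the converse, Section~\ref{sec:lifts} lifts a configuration to a walk on sign sets, and Section~\ref{sec:suf} turns this walk into a fixed point (Algorithm~\ref{algo}). Theorems~\ref{th:growth} and~\ref{th:odd} are proved in Sections~\ref{sec:growth} and~\ref{sec:odd}.

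\section{Frames and arrays}\label{sec:frames}

\subsection{A model of the variety}
Let $V=\C^m$ have the basis $(e_i)_{i\in\pm[n]}$, together with $e_0$ if $m$ is odd, and the form $(e_i,e_j)=\delta_{i,-j}$. For odd $m$ we allow $0$ in the tails of the symbols; it creates no marking. Given a set $S$ of indices, $\sv S$ is the span and $e_S$ the wedge product of the $e_i$ with $i\in S$. Let $H_k=\sv{\pm[k]}$ and $U_k=H_k^\perp$. The isotropic $k$-planes of $H_k$ form an even family, which contains $\sv{[k]}$, and an odd family. Their Pl\"ucker vectors span the two summands of $\Lambda^kH_k=\Lambda_+\oplus\Lambda_-$.

\begin{defi}
A \emph{frame} of level $k$ is a $k$-plane $W\subset V$ whose projection $Y$ to $H_k$ is an isotropic $k$-plane of the even family. We write its vectors as $v=y+z$ with $y\in H_k$ and $z\in U_k$, and we set $Q(v)=(z,z)$. Take a basis $v_i=y_i+z_i$ of $W$, and the basis $(y_i^*)$ dual to $(y_i)$ in an isotropic complement of $Y$ in $H_k$. Let
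\[
\mathbf p=\sum_{i,j}(z_i,z_j)\,y_1\wedge\dots\wedge y_{i-1}\wedge y_j^*\wedge y_{i+1}\wedge\dots\wedge y_k
\]
and $P(W)=[v_1\wedge\dots\wedge v_k+\mathbf p]\in\mathbb P(\Lambda^kV)$. A \emph{chain} is a sequence of frames $W_1,\dots,W_n$ of levels $1,\dots,n$ such that $\mathrm{pr}_{k+1}W_k\subset W_{k+1}$, where $\mathrm{pr}_i$ erases the coordinate of $e_i$.
\end{defi}

The point $P(W)$ does not depend on the choices, and $P$ is equivariant under $SO(H_k)\times SO(U_k)$. By diagonalizing $Q$, one sees that $\mathbf p\in\Lambda_-$.

\begin{prop}\label{prop:model}
The variety $\OF_m$ is isomorphic to the closure of the set of points $(P(W_1),\dots,P(W_n))$ given by the chains. For $k\leq n-2$, its $k$-th projection is $\F^a_{\omega_k}$.
\end{prop}

\begin{proof}
A frame $W_{k+1}$ has a predecessor exactly when $e_{-k-1}\notin Y_{k+1}$. Then $\mathrm{pr}_{k+1}W_k=W_{k+1}\cap e_{-k-1}^\perp$, and the coordinate of $e_{k+1}$ is an arbitrary linear form on it. So the chains form an irreducible variety. A dense open subset is given by the $X\in\mathfrak n^-$, with $W_k$ spanned by the vectors $e_a+\sum_{i\notin[k]}X_{ia}e_i$ for $a\in[k]$.

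The PBW filtration is dual to the filtration of the functions $g\mapsto\varphi(gv_\lambda)$, for $\varphi\in V_\lambda^*$ and $g$ lower unipotent, by their order of vanishing at $1$. So the coordinates of the orbit map in $V^a_\lambda$ span the space of the lowest homogeneous terms of these functions. Now $g\sv{[k]}$ has a basis
\[
e_a+Se_a+z_a-\tfrac12\sum_b(z_a,z_b)e_{-b}\qquad(a\in[k]),
\]
where $S:\sv{[k]}\to\sv{-[k]}$ is skew and $z_a\in U_k$. The linear parts of $S$ and $z_a$ are the corresponding blocks of $X=\log g$.

Expand the wedge product of this basis in a weight basis adapted to
\[
\Lambda^kV=\Lambda_+\oplus\Lambda_-\oplus\bigoplus_{b\geq1}\Lambda^{k-b}H_k\otimes\Lambda^bU_k.
\]
Each coordinate is that of $v_1\wedge\dots\wedge v_k-\mathbf p/2$, which is homogeneous, plus terms of higher degree. These homogeneous terms are linearly independent: the $SO(H_k)\times SO(U_k)$-module $\Lambda^kV$ is multiplicity free, and the frames have a nonzero component in each irreducible summand. (If $U_k=0$, only $\Lambda_+$ is concerned.) So, after rescaling $\Lambda_-$, the map $P$ is the degenerate orbit map for the module generated by $e_{[k]}$.

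It remains to check that this map is the Veronese or Segre image of the spin orbit maps when the highest weight is $2\omega_n$ or $\omega_{n-1}+\omega_n$. The degenerate spin coordinates are Pfaffians. Their products are lowest terms, so we only need them to span. For $2\omega_n$, products of two Pfaffians of a generic skew matrix of size $s$ span a space of dimension $\frac12\binom{2s}s$. This is the required dimension, with $s=n$ for even $m$ and $s=n+1$ for odd $m$. For $m=2n$ and $k=n-1$, the products span an $SO(H_k)\times SO(U_k)$-module. It contains $1$, $X_{\pm n,a}$ and $X_{n,a}X_{-n,b}\pm X_{n,b}X_{-n,a}$, so it meets every irreducible summand.
\end{proof}

The torus $\TT$ acts on the frames of level $k$ diagonally, with $\C^*$ scaling the $e_i$ such that $i\notin[k]$. The $e_i$ have distinct characters. Two coordinates of $P$ with the same $T$-weight have the same $\TT$-weight exactly when they have the same number of factors in $U_k$, where $\Lambda_-$ counts for two factors.

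\subsection{Limits}
Let $K\supset\C$ be a valued field with residue field $\C$. Vectors are given the maximum norm, and \emph{small} means of norm $<1$. A $K$-point of a projective variety reduces to a complex point, its \emph{limit}. The \emph{direction} of a vector is the limit of the line it spans. A \emph{small rotation} is an element of $SO(H_k)$ or $SO(U_k)$ over $K$ that differs from $1$ by a small matrix. It does not change the limits of $W$, $Y$ and $P(W)$.

An \emph{array} of level $k$ is a matrix $Z$ over $K$ whose columns $z_\eta\in U_k\otimes K$ are indexed by an even sign set $N$. It stands for the frame spanned by the $e_\eta+z_\eta$. A frame such that $Y$ tends to $\sv N$ becomes an array after a small rotation of $H_k$. Adding a small multiple of one column to another is also a small rotation.

The coordinates of $P(W)$ are then, up to sign, the minors of $Z$ (including the empty minor $1$) and the products $Q_{\eta\eta'}=(z_\eta,z_{\eta'})$. Here $Q_{\eta\eta}$ is the coefficient of $e_{N^\eta}$, and $Q_{\eta\eta'}$ is that of $e_{N\setminus\{\eta,\eta'\}}\wedge(e_\eta\wedge e_{-\eta}-e_{\eta'}\wedge e_{-\eta'})$.

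The frame tends to $\sv I$ exactly when $C(I)\subset N$ and the minor $\Delta$ with rows $J(I)$ and columns $N\setminus C(I)$ is strictly larger than all others. We call the elements of $N\setminus C(I)$ the \emph{holes}. By Cramer's rule, every other column is a small combination of the hole columns plus a small vector.

To a symbol $I$ without marking we attach the point $x_I=[e_I]$. To a marked symbol we attach
\[
x_I=\Big[e_{C(I)}\wedge\Big(e_u\wedge e_{-u}-\sum_{a\in M_u\setminus C(I)}e_a\wedge e_{-a}\Big)\Big].
\]
Distinct symbols give distinct $\TT$-fixed points. For an array that tends to $\sv I$, the following three cases are read from the coordinates.
\begin{enumerate}[label=(L\arabic*)]
\item If every $Q_{\eta\eta'}$ is smaller than $\Delta$, then $P(W)$ tends to $[e_I]$.
\item If $Q_{\eta\eta}$ is larger than $\Delta$ and than the other products, then $P(W)$ tends to the point of the odd symbol $N^\eta$.
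\item Let $J(I)=\{u,-u\}$, with holes $\eta,\eta'$ and $\Delta=Z_{u\eta}Z_{-u,\eta'}-Z_{u\eta'}Z_{-u,\eta}$. If $Q_{\eta\eta'}/\Delta$ tends to $1$ and the other products are smaller than $\Delta$, then $P(W)$ tends to $x_I$ for the marking $M_u=N^\eta$.
\end{enumerate}

For a subspace $W'\subset W$ with basis $(v_i)$, let $\vol W'=|\bigwedge v_i|/|\bigwedge y_i|$. This number is at least $1$ and increases with $W'$, and $\vol W=|\Delta|$.

\begin{lem}\label{lem:limits}
Let $K=\C((s))$, and let $W$ be an array that tends to $\sv I$. If the limit of $P(W)$ is $\TT$-fixed, then it is the point of a symbol. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If this symbol is regular, then its underlying set is $I$, and $|Q(v)|\leq|y|^2\vol W$ for all $v\in W$.
\item Suppose it is odd. Then it is some $N^\eta$. Let $a=\max\{|v|:|y|\leq1\}$. If $|y|\leq1$ and the $\eta$-coordinate of $y$ is a unit, then $|v|=a>1$ and $|Q(v)|>\vol W$. Also, $W$ has a hyperplane $W'$ with $\vol W=a\vol W'$, whose projection to $H_k$ tends to $\sv{N\setminus\{\eta\}}$.
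\item Suppose its tail is $\{u\}$ or $\{u,-u\}$, and let $\eta$ be a hole. Then it carries $(N^\eta,u)$ if and only if some $v\in W$ of direction $e_u$ has $y$ of direction $e_\eta$ and satisfies $|Q(v)|<|v|\,|y|$.
\end{enumerate}
\end{lem}

\begin{proof}
The Smith normal form gives a basis $(v_i)$ of $W$ such that the $y_i$ reduce to a basis of $\sv N$, with $a=|v_1|\geq\dots\geq|v_k|\geq1$ and $\vol W=\prod|v_i|$. We have $|(z_i,z_j)|\leq|v_1||v_2|\leq\vol W$ unless $i=j=1$.

If $|Q(v_1)|>\vol W$, then $|v_1|>|v_2|$, and the limit is that of the odd plane spanned by $y_1^*,y_2,\dots,y_k$. Being fixed, it is some $\sv{N^\eta}$. This gives (b), with $W'$ spanned by $v_2,\dots,v_k$.

Otherwise the inequality of (a) holds, and the limit is $[e_I+\bar{\mathbf p}]$ with $\bar{\mathbf p}\in\Lambda_-$. By comparing weights, $\bar{\mathbf p}=0$ unless $J(I)=\{u,-u\}$. In that case only the product $Q_{\eta\eta'}$ of the two hole columns can contribute. The Gram determinant $Q_{\eta\eta}Q_{\eta'\eta'}-Q_{\eta\eta'}^2$ is equivalent to $-\Delta^2$, so $Q_{\eta\eta'}/\Delta$ tends to $\pm1$. These are the two markings.

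Point (c) is clear for the tail $\{u\}$, with $v=e_\eta+z_\eta$. Let the tail be $\{u,-u\}$. Given $v$ as in (c), we may assume $v=e_\eta+z_\eta$ after a small rotation. Let $\lambda=Z_{u\eta'}/Z_{u\eta}$. The vector $z_{\eta'}-\lambda z_\eta$ has the dominant entry $\Delta/Z_{u\eta}$, in row $-u$, and $|\lambda Q_{\eta\eta}|\leq|Z_{u\eta'}|<|\Delta|$. So $Q_{\eta\eta'}/\Delta$ tends to $1$. Conversely, in case (L3), Hensel's lemma gives a small $\varepsilon$ such that $z_\eta+\varepsilon z_{\eta'}$ is isotropic. Its direction is $e_u$ or $e_{-u}$, and the computation just made excludes $e_{-u}$.
\end{proof}

\section{From the fixed points to the configurations}\label{sec:nec}

\begin{prop}\label{prop:nec}
Every $\TT$-fixed point of $\OF_m$ is $(x_{I_1},\dots,x_{I_n})$ for symbols that satisfy \textup{(O1)} and \textup{(O2)}. If $m=2n$, they form an element of $\ODC_n$.
\end{prop}

\begin{proof}
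Take the closure of the set of tuples $(P(W_k),W_k,Y_k)_k$ given by the chains. By Borel's fixed point theorem, our point lifts to a fixed point of this closure. So it is the limit of a chain over $\C((s))$ in which all the $W_k$ and $Y_k$ tend to coordinate subspaces. Let $\sv{N_k}$ be the limit of $Y_k$. Lemma~\ref{lem:limits} provides the symbols $I_k$. If $m=2n$, then $U_n=0$ and $I_n$ is regular.

Fix $k<l$. We write $v\in W_k$ as $y+\alpha+\beta+z$, with $y\in H_k$, $\alpha\in\sv G$, $\beta\in\sv{-G}$ and $z\in U_l$. Then $\hat v=y+\beta+z$ belongs to $W_l$, and
\[
Q(v)=2(\alpha,\beta)+Q(\hat v).
\]
For hatted objects, $Q$ and $\vol$ are taken at level $l$. If the direction of $y$ lies in $\sv S$, then that of $y+\beta$ lies in $\sv{N_l\cap(S\cup-G)}$.

\smallskip
\emph{Condition} (O1). If $i\in I_k\setminus G$, some $v\in W_k$ reduces to $e_i$, and so does $\hat v$. This settles the case where $I_l$ is regular. If $I_l=N_l^\eta$ and $i\in\pm[l]$, we obtain $i\in N_l$, and $i\neq\eta$ by Lemma~\ref{lem:limits}(b).

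\smallskip
\emph{Condition} (O2). Let $I_k=N_k^\eta$ and $S=I_k\cup-G$, and take $a$ and $W'$ from Lemma~\ref{lem:limits}(b). The limit $E$ of $\{y+\beta:v\in W'\}$ is a subspace of $\sv{N_l\cap S}$ of dimension $k-1$. By parity, $\#(N_l\setminus S)\equiv l-k+1\pmod 2$.

Suppose that the $\eta$-coordinate of $y$ is small whenever $|y+\beta|\leq1$. Then the limit of $\{y+\beta:v\in W_k\}$ lies in $\sv{N_l\cap S}$. So $\#(N_l\setminus S)\leq l-k$, and parity improves this to $l-k-1$. This implies (O2).

Otherwise, choose $v$ with $|y+\beta|=1$ and a unit $\eta$-coordinate. Let $b=\vol\widehat{W'}\leq\vol W'$. We have $|v|=a$ and $|(\alpha,\beta)|\leq a$, hence
\begin{equation}\label{eq:big}
|Q(\hat v)|>\vol W_k\geq ab.
\end{equation}

Let $I_l=N_l^{\eta'}$ be odd. If the $\eta'$-coordinate did not vanish on $E$, Lemma~\ref{lem:limits}(b) would give $b\geq|\hat v|$, so that $|Q(\hat v)|\leq ab$. Hence $E\subset\sv{I_l}$ and $\#(I_l\setminus S)\leq l-k+1$. Parity improves this to $l-k$.

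Let $I_l$ be regular, and suppose that $l-k$ elements of its core lie outside $S$. Choose vectors of $W_l$ that reduce to the corresponding $e_i$. Their reductions and $E$ span a hyperplane of $\sv{N_l}$. Choose $v'\in W_l$ whose $H_l$-component reduces to a vector outside this hyperplane. Then $\vol W_l\leq b|v'|$. Write $\hat v=\lambda v'+x+x'$, where $x$ is a combination of the chosen vectors and $x'\in\widehat{W'}$. The three $H_l$-components have norm at most $1$. So $|\lambda|\leq1$, $|x|\leq1$ and $|x'|\leq\min(a,b)$, whence $|\lambda v'|\leq a$. It follows that $|Q(\hat v)-Q(\lambda v')|\leq ab$. By Lemma~\ref{lem:limits}(a), we also have $|Q(\lambda v')|\leq|\lambda|^2b|v'|\leq ab$. This contradicts~\eqref{eq:big}.

\smallskip
\emph{Condition} (O3). Let $I_l=N_l^\eta=M\cup G$, and suppose that $I_k\cap G=\emptyset$. Then $v\mapsto\hat v$ is an isometry. Since $M$ is odd, $Y_k\cap\sv{-M}$ has odd dimension. Take $v\in W_k$ with $y\in\sv{-M}$ and $|y+\beta|=1$. The direction of $y+\beta$ is $e_\eta$, so $|Q(\hat v)|>\vol W_l\geq|\hat v|\geq|\alpha|$. Hence $|Q(v)|>\vol W_l$.

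Complete $v$ into a basis of $W_k$ by vectors whose components $y_j+\beta_j$ have independent reductions with zero $\eta$-coordinate. These reductions lie in $\sv M$, so $|y\wedge y_2\wedge\dots\wedge y_k|=|y|$. Therefore $|y|\vol W_k\leq\vol W_l$, which contradicts Lemma~\ref{lem:limits}(a).

\smallskip
\emph{Condition} (O4). Let $I_k$ carry $(M,u)$. Take $v$ from Lemma~\ref{lem:limits}(c), scaled so that $|y+\beta|=1$. Then $|Q(v)|<|v|$, and the direction of $y+\beta$ lies in $\sv{N_l\cap-(M\cup G)}$.

If $I_l$ carries $(M\cup G,-u)$, then its tail is $\{u,-u\}$ by (O1), and $M\cup G=N_l^\eta$ for a hole $\eta$. The directions of $\hat v$ and $y+\beta$ are $e_u$ and $e_\eta$. Since $|\alpha|<|v|$, we have $|Q(\hat v)|<|\hat v|$. So $I_l$ carries $(M\cup G,u)$, a contradiction.

In the second situation of (O4), we would have $N_l=(M\cup G)^u$. The direction of $y+\beta$ is then $e_{-u}$, so $|(\alpha,\beta)|=|v|$. At level $l$ we are in case (L1) with at most one hole, and a small rotation makes the other columns small. This gives $|Q(\hat v)|<|\hat v|\leq|v|$. Hence $|Q(v)|=|v|$, a contradiction.
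\end{proof}

\section{Lifts of a configuration}\label{sec:lifts}

We fix $(I_1,\dots,I_n)\in\ODC_n$ and set $I_0=\emptyset$, regarded as regular.

\begin{defi}
Let $0<u\leq j$, and suppose there is a largest level $k$ such that $\emptyset\neq J(I_k)\subset\{u,-u\}$. If $I_k$ carries $(M,u)$, we call the sign set $(M\cup[k+1,j])^u$ \emph{critical}.

A \emph{lift} consists of even, non-critical sign sets $N_j$ of level $j$ and of $j$-subsets $I_j^\circ\subset\pm[n]$, for $j\in[n]$, such that:
\begin{itemize}
\item either $N_{j+1}=N_j\cup\{j+1\}$ (a \emph{plain step}), or $N_{j+1}=N_j^\nu\cup\{-j-1\}$ for some $\nu\in N_j$ (a \emph{flip step});
\item $C(I_j^\circ)\subset N_j$ and $I_j^\circ\setminus\{j+1\}\subset I_{j+1}^\circ$;
\item $I^\circ_j=I_j$ if $I_j$ is regular, and $N_{j+1}=I_j\cup\{-j-1\}$ if $I_j$ is odd.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:lift}
Every configuration has a lift.
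\end{prop}

\begin{proof}
Let $C_j=(I_k\cap\pm[j])\setminus[k+1,j]$, where $k\leq j$ is the last regular level. By (O1), we have $C_j\subset C_{j+1}$ and $C_j\subset I_j$. If $I_j$ is odd, then $\#C_j<j$ and $C_j\subset C_{j-1}\cup\{-j\}$.

\emph{At most one critical set of level $j$ contains $C_j$.} Suppose that $X$ and $X'$ do, with data $(k,u)$ and $(k',u')$, where $u<u'$. Then $k'\geq u$, since otherwise the later of $I_k,I_{k'}$ has both $u$ and $u'$ in its tail. If $J(I_{k'})=\{u'\}$, the completion $X\cap\pm[k']$ of $I_{k'}$ contradicts (O4). Otherwise $-u'\in C_j$, whereas $u'\in X$.

\emph{The sets $N_j$.} Let $o<j$ be the last odd level before $j$, and let $\delta(S)$ count the elements of $S\subset\pm[j]$ outside $I_o\cup-[o+1,j]$. If there is no such level, all conditions on $\delta$ are void. By descending induction from $N_n=I_n$, we build non-critical sets $N_j\supset C_j$ such that
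\begin{equation}\label{eq:delta}
\delta(N_j)\leq j-o-1.
\end{equation}
The two sides always have the same parity. The case $j=n$ follows from (O2) and (O4). Note that \eqref{eq:delta} at level $j+1$ forces $N_{j+1}=I_j\cup\{-j-1\}$ when $I_j$ is odd.

If $j+1\in N_{j+1}$, we take $N_j=N_{j+1}\setminus\{j+1\}$. Otherwise $S=N_{j+1}\setminus\{-j-1\}$ is odd and strictly contains $C_j$. It satisfies $\delta(S)\leq j-o$, by induction or by (O2). If an element of $S\setminus C_j$ is counted by $\delta$, we flip it. If not, then $\delta(S)=\delta(C_j)\leq j-o-1$ by (O2), so $\delta(S)\leq j-o-2$ by parity, and we flip any element of $S\setminus C_j$. The result $X$ satisfies~\eqref{eq:delta}.

Suppose that $X=(M\cup[k+1,j])^u$ is critical. We claim that $\#C_j\leq j-2$. For regular $I_j$ this is (O4). If $I_j$ is odd and $\#C_j=j-1$, then $I_{j-1}$ is regular with tail contained in $\{-j\}$. So $u\neq j$, and (O4) fails at level $j-1$. Hence we may flip another element of $S\setminus C_j$. This gives a non-critical set $X'$, which differs from $X$ in two positions.

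It remains to check~\eqref{eq:delta} for $X'$. If $o\geq u$, then $X$ violates~\eqref{eq:delta}. If $k<o<u$, then \eqref{eq:delta} forces $I_o=M\cup[k+1,o]$, against (O3). So $o<k$. We are done unless both changes increase $\delta$. In that case neither position lies in $[k+1,j]\setminus\{u\}$. So they are $u$ and the position missing from $C(I_k)$ if $J(I_k)=\{u\}$, and the two positions missing from $C(I_k)$ if $J(I_k)=\{u,-u\}$. In both cases $M\setminus C(I_k)$ is not counted by $\delta$, and (O2) gives
\[
\delta(X)\leq(k-o-1)+(j-k-1).
\]
By parity $\delta(X)\leq j-o-3$, so $N_j=X'$ is suitable.

\emph{The sets $I_j^\circ$.} For odd $I_j$, we again proceed downwards. Let $k<j$ be the last regular level and $I_j=N_j^\nu$. We take any $j$-subset such that
\[
I_k\setminus[k+1,j]\subset I_j^\circ\subset(I^\circ_{j+1}\setminus\{-\nu\})\cup\{j+1\}.
\]
The left side is contained in the right side, by induction and because $C_j\subset N_j$. The left side has fewer than $j$ elements, and the right side has at least $j$.
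\end{proof}

\section{From the configurations to the fixed points}\label{sec:suf}

Let $m=2n$, fix a lift, and write $J_k=J(I_k^\circ)$. For $k$ from $n$ down to $1$, we construct an array $Z_k$ indexed by $N_k$, which tends to $\sv{I_k^\circ}$ and whose point $P$ tends to $x_{I_k}$.

\subsection{Moves}
Throughout this section $l=k+1$. We set $c=l$ in a plain step and $c=-\nu$ in a flip step. A \emph{move} transforms an array indexed by $N_l$ into an array indexed by $N_k$ as follows.
\begin{enumerate}[label=(M\arabic*)]
\item In a flip step, replace the column $z_{-l}$ by the column $z_\nu=\tau(e_{-l}+z_{-l})$, where $|\tau|>1$. In a plain step, the new row $-l$ is zero.
\item Add small multiples $\varepsilon_yz_c$ to the other columns $z_y$, and delete $z_c$.
\item Append an arbitrary row $l$.
\item In a flip step, any number of times, replace $z_\nu$ by $B(z_\nu+\sum_{y\neq\nu}\lambda_yz_y+w)$. Here $|B|\geq1\geq|\lambda_y|$, and $w$ is a small vector with zero entry in row $-l$.
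\end{enumerate}

\begin{lem}\label{lem:moves}
If every $Z_k$ comes from $Z_{k+1}$ by a move, then the limits of their points $P$ form a point of $\OF_{2n}$.
\end{lem}

\begin{proof}
We claim that the frames of $Z_k$ and $Z_l$ satisfy $\mathrm{pr}_lW_k\subset W_l$ after small rotations of $U_k$ and $H_l$ respectively. In a plain step this is clear. In a flip step, up to row $l$ and to small column operations on $Z_l$, the move deletes $z_c$ and creates $z_\nu=\tau'(e_{-l}+z_{-l}+w')$, with $|\tau'|>1$ and $w'\in U_l$ small. A small rotation of $U_k$ that fixes $e_l$ removes $w'$, and otherwise only changes row $l$. The small rotation
\[
e_{-l}\mapsto e_{-l}+e_\nu/\tau',\qquad e_c\mapsto e_c-e_l/\tau'
\]
of $H_l$ then gives the inclusion.

Rotations of $U_k$ preserve the inclusions among the levels $\leq k$, and rotations of $H_l$ preserve those among the levels $\geq l$. So we can glue the levels one at a time into a chain with the same limits, and apply Proposition~\ref{prop:model}.
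\end{proof}

\subsection{The induction hypothesis}
Let $K$ be the field of Hahn series whose value group is $\mathbb Q^{2n+1}$, ordered lexicographically. We write $\deg$ for minus the valuation, so that small means of negative degree. The degree of a row is the largest degree of its entries. The archimedean classes of the value group are numbered $0,\dots,2n$ in increasing order, and are called \emph{ranks}.

An element is \emph{slightly small} (or \emph{slightly large}) if its degree is negative (or positive) of rank $0$, and is close enough to $0$ to preserve the finitely many strict inequalities already in force. Its leading coefficient is taken generic, so that it causes no cancellation.

If $v$ occurs in some tail, then $v\in J_k$ exactly for $b(v)\leq k<|v|$, for some $b(v)$. Give these elements distinct ranks $r(v)\geq1$, with $r(v)>r(v')$ whenever $b(v)<b(v')$. At level $k$, a degree is \emph{tame} if it is zero or its rank is less than every $r(v)$ with $b(v)\leq k$. We write $\lesssim$ and $\approx$ for inequality and equality up to a tame degree. A vector or a matrix is tame if its entries have degrees $\lesssim0$. What is tame stays tame at the lower levels.

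When $J_k\neq\emptyset$, let $u$ be its element of highest rank, called the \emph{top}, and let $u'$ be the next one, if any. Let $\xi$ and $\psi$ be the rows $u$ and $-u$ of $Z_k$. A row that is not small has the \emph{pivot} $y$ if its entry in column $y$ is strictly larger than its other entries. Let $k_0\leq k$ be the last level such that $\emptyset\neq J(I_{k_0})\subset\{u,-u\}$, if there is one. A hole $y$ is \emph{forbidden} for the row $v\in\{u,-u\}$ if $I_{k_0}$ carries $(M,-v)$ and $N_k^y=M\cup[k_0+1,k]$. Each of the two rows has at most one forbidden hole, and $\xi$ has none unless $-u\in J_k$.

Hypothesis $H(k)$ says that the columns indexed by $C(I_k^\circ)$ vanish, and that the following holds if $J_k\neq\emptyset$.
\begin{enumerate}[label=(\Alph*)]
\item The space with coordinates indexed by the holes has a basis $(x_v)_{v\in J_k}$ whose matrix and inverse matrix are tame, with the following property. The $v$-coordinate of $Z_kx_v$ has a positive degree $\theta_v$ of rank $r(v)$, which exceeds the degrees of the other coordinates by amounts of rank at least $r(v)$. Moreover, outside row $u$, all positive degrees of entries of $Z_k$ have rank less than $r(u)$.
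\item Each of $\xi$ and $\psi$ is small or has a pivot that is not forbidden for it. We call these pivots $t$ and $t'$.
\item The array is safe or loaded. It is \emph{safe} if $\deg\psi\lesssim0$, or $\theta_{u'}-\deg\psi$ is positive of rank at least $r(u')$, or $u'=-u$ and $\deg\psi\lesssim\theta_{u'}$. It is \emph{loaded} if $t=t'$ and some odd level $j$ with $k\leq j<|u|$ satisfies
\[
I_j=N_k^t\cup[k+1,j],\qquad \deg\psi\lesssim\sum_{v\in J_k\setminus\{u\},\ |v|>j}\theta_v.
\]
\end{enumerate}

Condition (A) implies that $Z_k$ tends to $\sv{I_k^\circ}$, and that
\[
\Theta:=\deg\Delta-\deg\xi\approx\sum_{v\neq u}\theta_v.
\]
In both cases of (C), we have $\deg\psi\lesssim\Theta$. We shall use two more facts about (A).
\begin{enumerate}[label=(R\arabic*)]
\item By subtracting multiples of $x_u$, we may assume that the other $x_v$ span $\ker\xi$. So the values of $\psi$ on the tame vectors of $\ker\xi$ obey the bound that defines safety.
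\item Condition (A) is preserved by tame changes of the hole columns with tame inverse. If $x_v$ is a coordinate vector, it is also preserved when we multiply that column by $B$, provided that $\deg B>0$ has rank at most $r(v)$ and less than $r(u)$. This adds $\deg B$ to $\theta_v$.
\end{enumerate}

\begin{lem}\label{lem:regular}
If $H(k)$ holds and $I_k$ is regular, then the point $P$ of $Z_k$ tends to $x_{I_k}$.
\end{lem}

\begin{proof}
We may assume $J_k\neq\emptyset$. Up to terms of rank less than $r(u)$, we have
\begin{equation}\label{eq:Q}
Q_{yy'}=\xi_y\psi_{y'}+\xi_{y'}\psi_y.
\end{equation}
If $J_k=\{u\}$, the only hole is forbidden for $\psi$. So $\psi$ is small and (L1) applies. If $J_k=\{u,-u\}$, then (B) gives $N_k^t=M_u$ and $N_k^{t'}=M_{-u}$, and (L3) applies. In the other cases, (L1) applies once $\deg\psi<\Theta$. This holds for a safe array, since $u'=-u$ now implies $\#J_k\geq3$. For a loaded array, (O3) provides $i\in J_k\cap[k+1,j]$, and $\deg\psi+\theta_i\lesssim\Theta$.
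\end{proof}

\subsection{Construction of the arrays}
Let $y_0$ be a hole of level $k$. The \emph{ordinary move} towards $y_0$ is the following one.
\begin{itemize}
\item In (M1), $\deg\tau$ has rank $r(-l)$ if $-l\in J_k$, in which case $z_{-l}=0$. Otherwise $\tau$ is slightly large.
\item In (M2), the $\varepsilon_y$ are slightly small for the holes $y$ of level $k$, with $\varepsilon_{y_0}$ the largest, and are zero elsewhere.
\item In (M3), the row is zero if $l\notin J_k$. Otherwise it is supported on the holes, where its entries are generic with degrees of rank $r(l)$ that are positive and differ by amounts of rank $0$. Its pivot may be chosen freely.
\end{itemize}

\begin{lem}\label{lem:ordinary}
If $H(l)$ holds, an ordinary move gives \textup{(A)} at level $k$, and leaves unchanged the $\theta_v$ with $v\in J_k\cap J_l$.
\end{lem}

\begin{proof}
After (M1), consider the columns indexed by $c$ and by the holes of level $k$. Their space has a basis indexed by $I_l^\circ\setminus C(I_k^\circ)$, made of the $x_v$ and of coordinate vectors. The indices outside $J_k\setminus\{l\}$ are two in number if $l\in J_k$, and one otherwise. We call their vectors \emph{spare}. The image of a spare vector is tame at level $k$, because a spare $v\in J_l$ has $b(v)=l$. The other basis vectors have the property required in (A).

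Operation (M2) restricts the matrix to the kernel of a tame linear form. By genericity, this form takes a value of tame degree on a spare vector. We subtract tame multiples of that vector from the others to bring them into the kernel, and discard it. If $l\in J_k$, we use the second spare vector in the same way to bring the others into the kernel of row $l$, and we keep it as $x_l$. The images of the non-spare vectors have only changed by tame vectors.
\end{proof}

If the top $u$ of level $k$ is not $\pm l$, then it is also the top of level $l$. An ordinary move then acts as follows on $\xi$ and $\psi$. A small row stays small. A pivot $c$ becomes $y_0$, a pivot $-l$ becomes $\nu$, and any other pivot stays in place.

Call such a row \emph{bound} if its pivot $y$ at level $l$ satisfies $l\in N_l^y$. This means $y\neq c$ in a plain step, and $y=-l$ in a flip step. The new pivot $y'$ of a bound row satisfies $N_k^{y'}=N_l^y\setminus\{l\}$, and \emph{it is not forbidden}. Indeed, if $k_0$ is the same at both levels, this is (B) at level $l$. Otherwise $I_l$ carries $(N_l^y,v)$, where $v$ is the index of the row, and this is the first part of (O4).

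An ordinary move keeps a safe array safe. It keeps a loaded array loaded if its two rows are bound.

\begin{algo}\label{algo}
We start from the array $Z_n$, which has no rows. Given $Z_l$ satisfying $H(l)$, we construct $Z_k$ satisfying $H(k)$. If $J_k=\emptyset$, the step is plain and we just delete the column $c$. Otherwise we apply one of the Rules I--IV, followed by Rule V if $I_k$ is odd.

\smallskip
\textbf{I. The top is $\pm l$.} Make an ordinary move. Row $-l$ is zero or has the pivot $\nu$, which is not forbidden because $N_l$ is not critical. If row $l$ is nonzero and has a forbidden hole, then $\pm l\in J_k$, so we can choose another hole as its pivot. The array is safe, since $\psi$ is tame or has degree $\approx\theta_{-u}$.

\smallskip
In Rules II--IV, the top is not $\pm l$.

\smallskip
\textbf{II. There is a single hole $a$.} The row $\psi$ of $Z_l$ is tame at level $k$. If $I_k$ is odd or $\psi$ is small, make an ordinary move; for odd $I_k$, condition (B) is checked in Rule V. Otherwise $a$ is forbidden for $\psi$, so $\psi$ is not bound. After (M1), only the columns $a$ and $c$ are nonzero, so $t'=c$. In (M2), take $\varepsilon_a=(\varepsilon-\psi_a)/\psi_c$ with $\varepsilon$ slightly small. Then $\psi$ becomes small, and $\deg\xi$ changes by a tame amount. So $H(k)$ holds.

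\smallskip
\textbf{III. The step is plain and there are several holes.} Suppose first that the array is loaded with $t=c$. Add small multiples of $z_c$ to the other columns so that $\xi$ vanishes on them. Then scale $z_c$ down until $\deg\psi_c$ only slightly exceeds $0$ and the other degrees in $\psi$, if it is not already that low. By (R1) the array is now safe, and it has the same pivots. Both operations can be absorbed in (M2).

Now make an ordinary move towards a hole that is not forbidden for the rows of pivot $c$. This gives $H(k)$. Such a hole exists, except when $t=t'=c$ and $J_k=\{u,-u\}$.

In that case, let the holes be $a$ and $b$, with $N_k^a=M_u$. Make $\xi_a=\xi_b=0$ as above. Then $\max(\deg\psi_a,\deg\psi_b)\approx\theta_{-u}$. With $\varepsilon$ slightly small, use in (M2)
\[
(\varepsilon_a,\varepsilon_b)=
\begin{cases}
(\varepsilon\psi_b/\psi_c,\ 0)&\text{if }\deg\psi_b>\deg\psi_a,\\
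(-\psi_a/\psi_c,\ \varepsilon\psi_a/\psi_c)&\text{otherwise.}
\end{cases}
\]
Now $t=a$, $t'=b$ and $\deg\psi\approx\theta_{-u}$. So $H(k)$ holds, with $x_u=(1,0)$ and $x_{-u}=(-\varepsilon_b/\varepsilon_a,1)$.

\smallskip
\textbf{IV. The step is a flip and there are several holes.} Make an ordinary move towards some $y_0\neq\nu$. The rows of pivot $\nu$ are exactly the bound ones. To obtain (B), it is enough to move each forbidden pivot to $\nu$. If $t=t'=\nu$, there is nothing to do.

If $\psi$ is small or $t\neq t'$, the array is safe. Add to $z_\nu$ the columns of the forbidden pivots, and multiply it by a slightly large element. This moves exactly those pivots.

Suppose that $t=t'\neq\nu$. Let $z=z_\nu+\sum_{y\neq\nu}\lambda_yz_y+w$, where the $\lambda_y$ with $y\neq t$ are generic complex numbers, $\lambda_t$ is the small element that makes the $u$-entry of $z$ vanish, and $w$ is a slightly small multiple of $e_{-u}$. The entry $\psi(z)$ of $z$ in row $-u$ satisfies $\deg w\leq\deg\psi(z)<\deg\psi_t$. Choose $\lambda$ and $\mu$ of distinct degrees, each slightly small or slightly large, and replace $z_\nu$ by
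\[
Bz+\lambda z_t,\qquad B=(\mu-\lambda)\psi_t/\psi(z).
\]
This is allowed by (M4), and it gives $\xi_\nu=\lambda\xi_t$ and $\psi_\nu=\mu\psi_t$. So each pivot can be moved to $\nu$ or kept at $t$, as required.

By genericity, the combination that defines $z$ may serve as $x_{u'}$. Also $\deg B\lesssim\Theta$. By (R2), condition (A) is preserved and $\theta_{u'}$ increases by $\deg B\approx\deg\psi-\deg\psi(z)$. By (R1), the array is now safe.

\smallskip
\textbf{V. The symbol $I_k$ is odd.} The step is a flip and $I_k=N_k^\nu$. The hole $\nu$ is forbidden for neither row: otherwise $[k_0+1,k]\subset I_k$, while $I_{k_0}$ does not meet $[k_0+1,k]$, against (O3).

If $t\neq\nu$, move $t$ to $\nu$ by adding $z_t$ to $z_\nu$ and multiplying by a slightly large element. If $\psi_\nu$ is small, add a slightly small element to it. Then multiply $z_\nu$ by $B$, where $\deg B\geq0$ is just large enough to give $\psi$ the pivot $\nu$ and a degree greater than $\Theta$. By (R2), condition (A) is preserved, and $\Theta$ does not change. The new degree of $\psi$ is $\lesssim$ the maximum of $\Theta$ and of the old one.

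If now $\deg\psi\lesssim\Theta$, the array is loaded with $j=k$. Otherwise it was already loaded with both rows bound, and it stays loaded with the same $j$. So $H(k)$ holds. By~\eqref{eq:Q} and (L2), the point $P$ tends to $x_{I_k}$.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Algorithm~\ref{algo} and Lemmas~\ref{lem:moves} and~\ref{lem:regular}, every configuration gives a point $(x_{I_1},\dots,x_{I_n})$ of $\OF_{2n}$. These points are fixed and distinct, and there are no others by Proposition~\ref{prop:nec}. Finally, a complex variety with a torus action has the same Euler characteristic as its fixed locus.
\end{proof}

\section{Proof of Theorem~\ref{th:growth}}\label{sec:growth}

We count along the path formed by the sizes of the tails, in the manner of the path diagrams of~\cite{Fl}.

\subsection{Blocks}
Cut a configuration at the levels $0$ and $n$, and at every regular level that follows an odd one. A \emph{block} goes from a cut $k$ to the next cut $k+\mu$. The levels $k,\dots,k+\mu-1$ are $p\geq1$ regular levels followed by $q$ odd ones, and $q\geq1$ except possibly in the last block. Let $d$ and $d'=d+\mu-i$ be the sizes of the tails at the two cuts, and let $D=d+\mu$.

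Consider two successive regular levels, at distance $r$. Suppose that $g$ elements of the first tail lie in $G$ and $h$ lie in $-G$. By (O1), the second symbol has $r+g$ new elements, of which $t$, say, belong to its core. The size of the tail changes by $r-h-t$. We only choose the positions of the new core elements. We leave the new tail elements unnamed until they leave the tail, and compensate by dividing by $(r+g-t)!$. The resulting number of choices is at most
\begin{equation}\label{eq:gap}
\binom rg\binom rh\binom{r+g}t\frac{D^{g+h+t}}{(r+g)!}.
\end{equation}

By (O1), the signs in a core are read on the next odd symbol. Two successive odd symbols at distance $s$ differ, after extending the first one by negative elements, in at most $s$ positions. By (O1) and (O2), these positions avoid the core at the start of the block of the second symbol. This leaves at most $\sum_{j\leq s}\binom Dj$ choices.

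In a block, $r$ takes the value $q+1$ once and $s$ takes the value $p+1$ once, and all other distances are $1$. Let $A$ be the number of choices for the block. We obtain
\begin{equation}\label{eq:crude}
A\leq e^{O(\mu)}D^{2\mu+i}/\mu!.
\end{equation}
This also covers the markings, the first odd symbol and the signs in the last block, which cost $e^{O(\mu)}$. When $p,q\geq1$ are fixed and $d\to\infty$, the main terms are those with $g=r$, and Vandermonde's identity gives
\begin{equation}\label{eq:fine}
A\leq(1+o(1))\,w_{p,q}\binom{3\mu}i d^{2\mu+i},\qquad w_{p,q}=\frac{2^{1-p}}{(p+1)!\,(2q+2)!}.
\end{equation}
The equation $\sum_{p,q\geq1}w_{p,q}x^{p+q}=1$ is the one that defines $x_0$.

\subsection{A differential operator}
Let $L=\frac1{27}\big((1+s^3)\frac{d}{ds}\big)^3$, and let $L^\mu(d,d')$ be the coefficient of $s^{3d+1}$ in $L^\mu s^{3d'+1}$. For fixed $\mu$ and $d\to\infty$, it is equivalent to $\binom{3\mu}id^{3\mu}$. In all cases it is at least $e^{-O(\mu)}D^{3\mu}$, as one sees from the term in which the exponent first rises and then falls. Moreover $d'!/d!\leq e^{O(\mu)}D^{\mu-i}$. So \eqref{eq:crude} and~\eqref{eq:fine} become
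\begin{equation}\label{eq:compare}
A\frac{d'!}{d!}\leq\frac{e^{O(\mu)}}{\mu!}L^\mu(d,d'),\qquad A\frac{d'!}{d!}\leq(1+o(1))\,w_{p,q}\,L^\mu(d,d').
\end{equation}
The factors $d'!/d!$ cancel along a configuration.

The number $27^nL^n(0,0)$ is the derivative of order $3n+1$ at $0$ of the solution of $s'=1+s^3$, $s(0)=0$. By the analysis of polynomial varieties of increasing trees~\cite{BFS}, the corresponding Taylor coefficient is equivalent to a constant times $n^{-1/2}R^{-3n}$, where
\[
R=\int_0^\infty\frac{ds}{1+s^3}=\frac{2\pi}{3\sqrt3}.
\]
Hence $L^n(0,0)=(n!)^3R^{-3n}e^{o(n)}$.

\subsection{The upper bound}
Fix $\mu_0$, then $\varepsilon>0$, then $d_0$ such that the $o(1)$ of~\eqref{eq:compare} is below $\varepsilon$ for $\mu\leq\mu_0$ and $d\geq d_0$. We use the second bound of~\eqref{eq:compare} for these blocks, and the first bound for the others. A block with $\mu\leq\mu_0$ and $d<d_0$ then costs an extra factor that only depends on $\mu_0$.

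Expand $L^n(0,0)$ as a sum over at most $4^n$ paths with $n$ steps. The paths that spend more than $\varepsilon n$ steps below the height $d_0$ weigh at most $e^{O(n)}n^{3(1-\varepsilon)n}$, so they are negligible. For the other paths, the extra factors amount to $e^{O(\varepsilon n)}$.

The sum over the heights is now bounded by $L^n(0,0)$, whatever the shapes $(p,q)$ of the blocks. The shapes have weight $(1+\varepsilon)w_{p,q}$ for $\mu\leq\mu_0$, and $e^{O(\mu)}/\mu!$ otherwise. As $\varepsilon\to0$ and then $\mu_0\to\infty$, the growth rate of the sum over the sequences of shapes tends to $1/x_0$. So the upper limit is at most $\kappa$ for $m=2n$.

For $m=2n+1$, rename $0$ as $n+1$ in the symbols given by Proposition~\ref{prop:nec}. Append $I_{n+1}=I_n\cup\{-n-1\}$ if $I_n$ is odd, and the even completion of $I_n$ together with $n+1$ otherwise. The count above only used (O1), and (O2) for $l=k+1$ or for two odd levels. So it applies with $n+1$ in place of $n$.

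\subsection{The lower bound}
Fix $\mu_0$ and a large $d_0$. We begin with $d_0$ regular levels with empty cores. We continue with blocks of length at most $\mu_0$ in which $g=r$, and whose tails have size at least $d_0$ at the cuts. We end with the regular levels $k\in[n-d_0,n]$, with tails $-[k+1,n]$.

The signs come from a sequence $N_1=\{1\},N_2,\dots,N_n$ made of flip steps only. We require $C(I_k)\subset N_k$ at the regular levels, and $N_{k+1}=I_k\cup\{-k-1\}$ at the odd ones. In the initial part we flip the position $1$. In the final part we flip, at each step, the earlier position that enters the core. In a block we flip distinct positions that are missing from the cores at both of its cuts.

Condition (O1) holds by construction, and (O2) holds because each step flips one position. Condition (O3) is void, since $-l\in I_l$ at every odd level. Condition (O4) only concerns the levels $1,2,n-1,n$. It holds for a suitable marking of $I_2$, if one is needed, because the cores of $I_{n-1}$ and $I_n$ contain $-(n-1)$ and $-(n-2)$.

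These choices attain~\eqref{eq:fine} asymptotically. Moreover $L^\mu(d+d_0,d'+d_0)\geq L^\mu(d,d')$. So $\#\ODC_n$ is at least a constant times
\[
L^{n-2d_0}(0,0)\sum\prod(1-\varepsilon)w_{p,q},
\]
where the sum runs over the sequences of shapes with $p+q\leq\mu_0$ and total length $n-2d_0$, and where $\varepsilon\to0$ as $d_0\to\infty$. The lower limit is therefore at least $\kappa$. Since $\OF_{2n}\subset\OF_{2n+1}$ equivariantly by Proposition~\ref{prop:model}, the same holds for odd $m$. \qed

\section{Proof of Theorem~\ref{th:odd}}\label{sec:odd}

If a torus $\TT'$ acts on a complex projective variety $X$, the localization theorem gives $\dim H^{\mathrm{odd}}(X^{\TT'},\mathbb Q)\leq\dim H^{\mathrm{odd}}(X,\mathbb Q)$ (see~\cite{AP}). We exhibit a fixed component that is a curve containing a cycle of four lines.

Let $n\geq10$, and let
\begin{gather*}
I_1=\{4\},\quad I_2=\{4,9\},\quad I_3=\{4,9,10\},\quad I_5=[6,10],\\
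I_6=\{1,-5\}\cup[7,10],\quad I_7=\{1,8,9,10\}\cup-[5,7],\\
I_8=\{1,-2,9,10\}\cup-[5,8],\quad I_9=\{1,-2,3,10\}\cup-[5,9],
\end{gather*}
and $I_l=I_9\cup\{4\}\cup[11,l]$ for $l\geq10$. At level $4$, consider
\begin{gather*}
M_1=\{1,2,3,-4\},\qquad M_2=-M_1,\\
P_1=\{5,6,9,10\},\qquad P_2=\{7,8,9,10\}.
\end{gather*}
Each choice $I_4=M_j$ gives an element of $\ODC_n$, and in any of its lifts we may take $I_4^\circ=P_i$.

Run Algorithm~\ref{algo}. At level $4$, the array is safe before Rule V, and $\deg\psi<\Theta$. In that rule, choose $B$ so that $\deg\psi=\Theta$ exactly. The array is loaded, so the algorithm continues as before. The limit at level $4$ is now $[e_{P_i}+\gamma e_{M_j}]$ with $\gamma\neq0$. By taking closures of $\TT$-orbits, we see that $\OF_{2n}\subset\OF_{2n+1}$ contains the four lines that join $[e_{P_i}]$ to $[e_{M_j}]$ at level $4$, and are equal to $x_{I_l}$ at every level $l\neq4$.

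Let $\TT'\subset\TT$ be the largest subtorus on which the four vertices have the same weight. If a character of $\TT$ is trivial on $\TT'$, its restriction $(c_1,\dots,c_n)$ to $T$ lies in the span of the weights of $M_1,P_1,P_2$. So it satisfies
\begin{equation}\label{eq:span}
|c_1|=\dots=|c_4|,\quad c_5=c_6,\quad c_7=c_8,\quad c_9=c_{10}=c_6+c_7,
\end{equation}
and $c_i=0$ for $i>10$. A nonzero vector of this span has at least four nonzero coordinates. So the $e_i$ have distinct characters on $\TT'$, at each level.

As in the proofs of Lemma~\ref{lem:limits} and Proposition~\ref{prop:nec}, a $\TT'$-fixed point of a given level is therefore either $[e_M]$ with $M$ odd, or $[e_I+\bar{\mathbf p}]$ with $I$ regular. In the second case, $\bar{\mathbf p}$ only involves the products $Q_{\eta\eta'}$ of hole columns.

For $l\neq4$, the difference between the weights of $e_{I_l}$ and of such a term violates~\eqref{eq:span}:
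\begin{itemize}
\item for $l=1$, we have $c_4\neq0=c_3$;
\item for $l=2,3,5$, we have $c_9\neq c_6+c_7$;
\item for $6\leq l\leq9$, we have $c_1=0$. For $l\in\{6,7\}$, one of $c_2,c_3,c_4$ is nonzero. For $l\in\{8,9\}$, we have $c_{10}\neq0=c_6=c_7$.
\end{itemize}
For $l\geq10$ there are no holes. So $x_{I_l}$ is an isolated $\TT'$-fixed point of its level, for every $l\neq4$.

At level $4$, let $[e_I+\bar{\mathbf p}]$ have the same $\TT'$-weight as the four vertices. The $T$-weight of the regular symbol $I$ lies in the span above, which forces $\#J(I)=4$. In the basis used in the proof of Lemma~\ref{lem:limits}, only $Q(v_1)$ can then reach $\vol W$. So $\bar{\mathbf p}$ is a multiple of the Pl\"ucker vector of an odd plane, hence of some $e_M$. The fixed points of this weight thus lie on finitely many lines.

Consequently, in $\OF_m$ as well as in $\F^a_{\omega_4}$, the connected component of the $\TT'$-fixed locus that contains the four lines is a projective curve. It contains a cycle of rational curves, so its first Betti number is positive. \qed

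\begin{thebibliography}{99}

\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

\bibitem{BFS} F.~Bergeron, P.~Flajolet and B.~Salvy, \emph{Varieties of increasing trees}, CAAP~'92, Lecture Notes in Comput. Sci. 581, 24--48.

\bibitem{Bi} A.~Bigeni, \emph{Enumerating the symplectic Dellac configurations}, arXiv preprint, 2017.

\bibitem{BF} A.~Bigeni and E.~Feigin, \emph{Symmetric Dellac configurations and symplectic/orthogonal flag varieties}, arXiv:1804.10804.

\bibitem{CL} G.~Cerulli Irelli and M.~Lanini, \emph{Degenerate flag varieties of type A and C are Schubert varieties}, Int. Math. Res. Not., 2015.

\bibitem{EFFS} S.~V.~Enugandla, X.~Fang, G.~Fourier and C.~Steinert, \emph{Dynkin abelianisations of flag varieties}, arXiv:2404.05277.

\bibitem{FF} X.~Fang and G.~Fourier, \emph{Torus fixed points in Schubert varieties and normalized median Genocchi numbers}, arXiv:1504.03980.

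\bibitem{F1} E.~Feigin, \emph{$\mathbb G_a^M$ degeneration of flag varieties}, arXiv:1007.0646.

\bibitem{F2} E.~Feigin, \emph{Degenerate flag varieties and the median Genocchi numbers}, arXiv:1101.1898.

\bibitem{F3} E.~Feigin, \emph{PBW degenerations, quiver Grassmannians, and toric varieties}, Proc. ICM 2022, vol.~4, 2930--2946.

\bibitem{FFL} E.~Feigin, M.~Finkelberg and P.~Littelmann, \emph{Symplectic degenerate flag varieties}, arXiv:1106.1399.

\bibitem{Fl} P.~Flajolet, \emph{Combinatorial aspects of continued fractions}, Discrete Math. 32 (1980), 125--161.

\bibitem{Go} A.~A.~Gornitskii, \emph{Essential signatures and canonical bases for irreducible representations of $D_4$}, arXiv:1507.07498.

\bibitem{Ma} I.~Makhlin, \emph{FFLV-type monomial bases for type $B$}, Algebraic Combinatorics 2 (2019), 305--322.

\end{thebibliography}

\end{document}
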